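\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\C{{\mathbb C}}
\def\La{\Lambda}
\def\la{\lambda}
\def\Om{\Omega}
\def\om{\omega}
\def\eps{\varepsilon}
\def\ka{\varkappa}
\def\sln{\mathfrak{sl}_n}
\def\asl{\widehat{\mathfrak{sl}_n}}
\def\agl{\widehat{\mathfrak{gl}_n}}
\def\sinf{{\mathfrak S}_{\mathbb N}}
\def\X{{\mathcal X}}
\def\T{{\mathcal T}}
\def\F{{\mathcal F}}
\def\A{{\mathcal A}}
\def\Sy{{\mathcal S}}
\def\tX{\widetilde X}
\def\tZ{\widetilde Z}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}
\def\res{\operatorname{res}}
\def\pr{\operatorname{pr}}

\title{An explicit isomorphism between serpentine representations of the infinite symmetric group and integrable representations of the affine Lie algebra $\widehat{\mathfrak{sl}_n}$}
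\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a serpentine representation of $\sinf$ to every integrable highest weight $\asl$-module of positive level, and give a determinantal formula for a grading-preserving unitary isomorphism of $\sln$-modules between the two. It carries the finite tensor products onto Demazure modules. For the basic representation of $\widehat{\mathfrak{sl}_2}$, this solves a problem of Tsilevich and Vershik.
\end{abstract}

\section{Introduction. Serpentine representations and the problem of an explicit isomorphism}

The serpentine representation of the infinite symmetric group $\sinf$ was defined by Tsilevich and Vershik \cite{TV} within their infinite-dimensional version of Schur--Weyl duality \cite{SW}. Its space is an inductive limit of the tensor powers $(\C^2)^{\otimes N}$, graded by a renormalized major index of Young tableaux. The main theorem of \cite{TV} says that {\it this graded $\mathfrak{sl}_2$-module is unitarily isomorphic to the basic module of $\widehat{\mathfrak{sl}_2}$, and that the grading singles out the serpentine scheme among all Schur--Weyl schemes.} The proof compares dimensions and makes an arbitrary choice at each step of the limit. Finding an explicit isomorphism is left there as an open problem, and the images of the tableaux are computed in degrees at most~$4$.

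{\it The purpose of this paper is to solve this problem, and to do so for every $n$ and every integrable highest weight $\asl$-module $L(\La)$ of positive level.} To each serpentine tableau we attach a differential operator with constant coefficients, an alternating sum of products of minors. Applied to a generating function with values in the Fock space, these operators give a basis of the $\sln$-highest vectors of $L(\La)$. The Gram matrix of this basis has a closed generating function, and the unitary isomorphism is then written with Gram determinants. For $n=2$ and level~$1$ we obtain a formula for the symmetric function that corresponds to an arbitrary serpentine tableau.

The mere existence of a graded isomorphism is a statement about characters, and we do not regard it as the new part of the result. The characters are described by the path model \cite{KMN,NY} and by skew Young diagrams \cite{KKN}, and $L(\La)$ is known to be a limit of fusion products \cite{FF,FoL,Ven}. Several explicit bases are also known. At level~$1$ there are Uglov's Yangian bases \cite{Ug} and the stable monomial bases of \cite{RRV}. At any level there are Gelfand--Tsetlin bases of $\agl$-modules \cite{FFNR,BMRT}. These are weight bases, and they do not split the module into irreducible $\sln$-modules.

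The closest earlier work is that of Hu, Li, Ye, and Zhou \cite{HLYZ} on the matrix model of Dorey, Tong, and Turner \cite{DTT}. For $\La=\ell\La_j$, they realize the tensor product of $L(\La)$ and a Heisenberg Fock space as a limit of spaces of matrix semi-invariants, and decompose it into Yangian modules indexed by skew diagrams. For $\La=\ell\La_0$, our space $E$, its decomposition, and the restriction map in Sec.~\ref{sec:proof} are the ones that they study. Here we treat all $\La$, remove the Heisenberg factor, pass from skew diagrams to individual tableaux, and compute the inner product exactly at finite $N$ by a Cauchy-type identity (Proposition~\ref{prop:cauchy}).

Three more ideas are borrowed. Our sums of products of minors are a form of the basis of Howe, Tan, and Willenbring \cite{HTW}. The traces of intertwiners that we use are of the kind studied in \cite{EK}. The way we divide out symmetric functions goes back to the descent basis of Garsia and Stanton \cite{GS}; for its counterpart on characters, with the statistic $\sum i\eps_i$ used below, see \cite{LL}.

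Section~\ref{sec:main} contains the definitions and the statement of Theorem~\ref{main}, and Sec.~\ref{sec:proof} contains its proof. In Sec.~\ref{sec:iso} we give an intrinsic description of the isomorphism, specialize it to the basic representation, and compute examples.

\section{The main theorem}\label{sec:main}

\subsection{Serpentine tableaux of type $\La$ and their stable major index}

Fix $n\ge2$ and a dominant integral weight of level $\ell\ge1$,
$$
\La=\La_{j_1}+\dots+\La_{j_\ell},\qquad n>j_1\ge\dots\ge j_\ell\ge0.
$$
Throughout, $N=kn$ with $k\ge1$, and $M=N+n$. Let $\eta$ be the Young diagram with columns $j_1,\dots,j_\ell$, and let $\gamma=\gamma_N=(\ell^N,\eta)$ be the diagram with columns $N+j_1,\dots,N+j_\ell$. A prime denotes the conjugate diagram. Let $V=\C^n$ have the basis $v_1,\dots,v_n$, and let $V_\la$ be the irreducible module with highest weight $\la$ and unit highest vector $e_\la$.

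A {\it tableau} will mean a semistandard Young tableau $\tau$ with at most $n$ rows. Write $\la(\tau)$ for its shape and $\tau_{ia}$ for the number of entries $i$ in row $a$, and put
$$
\eps_i(\tau)=\max_{1\le a\le n}\Bigl(\sum_{b\le a}\tau_{i+1,b}-\sum_{b<a}\tau_{ib}\Bigr),
\qquad \mu(\tau)_i=\sum_{p\ge i}\eps_p(\tau).
$$
In a standard tableau containing $i+1$, the number $\eps_i$ is $0$ if $i$ is a descent and $1$ otherwise.

Let $T_N$ be the set of tableaux of weight $\gamma_N$ with $\eps_i=0$ for $i>N$. This condition says that the entries greater than $N$ form a Littlewood--Richardson (LR) tableau. By the Pieri and LR rules \cite{Mac},
$$
\X_N:=(S^\ell V)^{\otimes N}\otimes V_\eta\simeq\bigoplus_{\tau\in T_N}V_{\la(\tau)}\otimes\tau,
$$
where the tableaux are orthonormal Gelfand--Tsetlin vectors of the multiplicity spaces. The algebra $\A_N=\operatorname{End}_{\sln}((S^\ell V)^{\otimes N})$ acts on the subtableaux formed by the entries $\le N$. It contains the image of $\C[{\mathfrak S}_N]$, and equals this image if $\ell=1$. Extending \cite{SW}, we call an isometry $\X_N\to\X_{N+n}$ a {\it Schur--Weyl embedding} if it commutes with $\sln$ and $\A_N$.

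For $\tau\in T_N$, let $\tau^+$ be obtained by appending to row $a$, for $a=1,\dots,n$, the entries
$$
N+j_\ell+a,\ \dots,\ N+j_1+a.
$$
Lemma~\ref{l:comb} below shows that $\tau^+\in T_{N+n}$ and
\begin{equation}\label{mustable}
\mu(\tau^+)=\mu(\tau)+\gamma_N.
\end{equation}
The shapes of $\tau$ and $\tau^+$ define the same $\sln$-module. Hence $\tau\mapsto\tau^+$ defines a Schur--Weyl embedding $i_N$.

\begin{definition}
The serpentine representation of type $\La$ is the representation of $\sinf$ in $H_\La=\varinjlim(\X_N,i_N)$. The elements of $\T=\varinjlim T_N$ are the serpentine tableaux of type $\La$. The stable major index of $\tau\in T_N$ is
$$
r(\tau)=\sum_i i\,\eps_i(\tau)-d_N=|\mu(\tau)|-d_N,\qquad d_N=\ell n\binom k2+k|\eta|.
$$
\end{definition}

By \eqref{mustable}, $r(\tau^+)=r(\tau)$, so $r$ is a grading of $H_\La$. For $n=2$ and $\La=\La_0$ we get $r(\tau)=k^2-\operatorname{maj}(\tau)$, and all these objects are those of \cite{TV}.

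A diagram $\mu$ with at most $N$ rows is {\it admissible} for $\tau\in T_N$ if $\mu_i-\mu_{i+1}\ge\eps_i(\tau)$ for all $i$, that is, if $\mu-\mu(\tau)$ is a partition. We always write $\nu=\mu+\gamma$. Let $S(\mu,\tau)$ be the filling of $\nu/\mu$ whose $i$th row is $1^{\tau_{i1}}\cdots n^{\tau_{in}}$. Admissibility means that its columns strictly increase, and the semistandardness of $\tau$ is the lattice condition. Thus, for fixed $\mu$, these fillings are exactly the LR tableaux of shape $\nu/\mu$ with letters $\le n$.

We order the monomials in variables $x_i$ and $u_{ia}$ as follows. First compare the exponents of the $x_i$: at the last index where they differ, the {\it larger} exponent gives the {\it smaller} monomial. If these exponents agree, use the lexicographic order with $u_{11}>u_{21}>\dots>u_{M1}>u_{12}>\cdots$. This total order is compatible with multiplication. We order $T_N$ by the monomials
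$$
x^{\mu(\tau)}u^\tau,\qquad u^\tau=\prod u_{ia}^{\tau_{ia}}.
$$
Passing to $\tau^+$ multiplies all of them by the same monomial, so we obtain an order on $\T$.

\subsection{The vectors attached to tableaux and the statement of the theorem}

We use the semi-infinite wedge space of $V[z,z^{-1}]$; see \cite[Lecture~9]{KR}. The element $x\otimes t^m\in\agl$ acts on it through the operator $xz^{-m}$. Put
$$
\Om^{(k)}=\bigwedge_{m=k+1}^{\infty}(z^{-m}v_1\wedge\dots\wedge z^{-m}v_n),
\qquad \Om_j=v_1\wedge\dots\wedge v_j\wedge\Om^{(0)}.
$$
Let $\F_j$ be the charge $j$ subspace, $\F=\bigotimes_s\F_{j_s}$, and $\Om_\La=\bigotimes_s\Om_{j_s}$. We grade $\F$ by the degree in $z$, with $\deg\Om_\La=0$. The wedge monomials are orthonormal. We write $(\cdot\,,\cdot)$ for the corresponding bilinear form, which agrees with the inner product on real vectors.

The submodule $L=U(\asl)\Om_\La$ is $L(\La)$, with its homogeneous grading and its invariant inner product. The operators $J_m=1\otimes t^m$, $m\ne0$, commute with $\sln[t,t^{-1}]$ and satisfy $J_m^*=J_{-m}$ and $[J_m,J_{-p}]=mn\ell\,\delta_{mp}$. Thus
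$$
\widehat L:=U(\agl)\Om_\La=\C[J_{-1},J_{-2},\dots]\otimes L.
$$

Let $X=(Y\,|\,U)$ be an $M\times M$ matrix, where $Y=(y_{ip})$ has $N$ columns and $U=(u_{ia})$ has $n$ columns. Let $Z$ be the upper $N\times N$ block of $Y$. Define $\xi_1,\dots,\xi_M\in V[[z]]$ by the recursion
\begin{equation}\label{xi}
\xi_i=\sum_{a=1}^nu_{ia}v_a+z\sum_{p=1}^Ny_{ip}\xi_p,
\end{equation}
and set
\begin{gather}
\om_j(X)=z^{-k}\xi_1\wedge\dots\wedge z^{-k}\xi_{N+j}\wedge\Om^{(k)},\qquad
\om(X)=\bigotimes_{s=1}^\ell\om_{j_s}(X),\notag\\
\ka_N(X)=\exp\Bigl(-\sum_{m\ge1}\frac{\tr Z^m}{mn}J_{-m}\Bigr)\om(X).\label{kappa}
\end{gather}
The components of degree $d$ of $\om(X)$ and $\ka_N(X)$ are polynomials in $X$, homogeneous of degree $d+d_N$ in $Y$.

For an $M\times M$ matrix $Q$, let $\Delta(Q)$ be the product of its leading principal minors of orders $N+j_1,\dots,N+j_\ell$. Given a second matrix $\tX$, let $\Xi$ be the matrix of the products $(\xi_i,\widetilde\xi_p)$, the vectors $z^mv_a$ being orthonormal. Define the power series
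\begin{equation}\label{kernel}
K(X,\tX)=\Delta(\Xi)\,\det(1-Z\otimes\tZ)^{\ell/n}.
\end{equation}

Let $S$ be any filling of $\nu/\mu$ by the letters $1,\dots,n$. If its column $c$ reads $a_1,\dots,a_p$ from the top (possibly $p=0$), take the minor of $X$ with rows $1,\dots,\nu'_c$ and columns $1,\dots,\mu'_c,N+a_1,\dots,N+a_p$. Let $[S]$ be the product of these minors over all $c$.

Now let $S=S(\mu,\tau)$ and $\la=\la(\tau)$. The $q$th {\it thread} of $S$ consists of the cells of the $q$th occurrences, counted from the right, of the letters $1,\dots,\la'_q$. Put
$$
P_{\mu,\tau}=\sum_w\sgn(w)\,[S\circ w],\qquad P_\tau=P_{\mu(\tau),\tau},
$$
where $w$ runs over the permutations of the cells that preserve every thread. The vector attached to $\tau$ is
\begin{equation}\label{Psi}
\Psi_\tau=P_\tau(\partial_X)\,\ka_N(X)\big|_{X=0},
\end{equation}
where $\partial_X$ is the matrix of the derivatives in the entries of $X$.

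\begin{theorem}\label{main}
Let $n\ge2$, and let $\La$ be any dominant integral weight of $\asl$ of level $\ell\ge1$.
\begin{enumerate}
\item[\rm(i)] The vector $\Psi_\tau$ is an $\sln$-highest vector of $L(\La)$ of weight $\la(\tau)$ and degree $r(\tau)$. Up to a positive factor, it does not depend on $N$. The vectors $\Psi_\tau$, $\tau\in\T$, form a basis of the space of $\sln$-highest vectors of $L(\La)$.

\item[\rm(ii)] Let $\tau^1<\tau^2<\cdots$ be the serpentine tableaux with a given $\sln$-weight and a given index $d$. They all lie in $T_N$ if $N\ge nd$. Put
$$
\Gamma_{pq}=P_{\tau^p}(\partial_X)P_{\tau^q}(\partial_{\tX})K(X,\tX)\big|_{X=\tX=0},
$$
let $\Gamma^{(p)}$ be the leading principal minor of order $p$ of this matrix, $\Gamma^{(0)}=1$, and set
\begin{equation}\label{Phi}
\Phi(e_{\la(\tau^p)}\otimes\tau^p)=\frac1{\sqrt{\Gamma^{(p-1)}\Gamma^{(p)}}}
\begin{vmatrix}
\Gamma_{11}&\cdots&\Gamma_{1p}\\
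\vdots&&\vdots\\
\Gamma_{p-1,1}&\cdots&\Gamma_{p-1,p}\\
\Psi_{\tau^1}&\cdots&\Psi_{\tau^p}
\end{vmatrix}.
\end{equation}
This defines a grading-preserving unitary isomorphism of $\sln$-modules $\Phi:H_\La\to L(\La)$.

\item[\rm(iii)] For every $N$, the image $\Phi(\X_N)$ is the Demazure module $D_N$ generated over $\sln[t]$ by the extremal vector of $\sln$-weight $\eta+(\ell N,0,\dots,0)$.

\item[\rm(iv)] If $N>\ell n^2$, or if $\La=\ell\La_0$, then every Schur--Weyl embedding $\X_N\to\X_{N+n}$ that preserves $r$ is $i_N$ composed with an automorphism of $\X_N$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks. 1.} For $\La=\ell\La_0$, the automorphism in (iv) is a phase on each $\sln$-isotypic component, since it commutes with $\sln$ and $\A_N$. Thus (iv) contains the uniqueness of the serpentine scheme, in the sense explained in the introduction of \cite{TV}.

\smallskip\noindent{\bf 2.} Formula \eqref{Psi} is a finite sum with rational coefficients, and the $\Gamma_{pq}$ are rational. We do not claim a product formula for the determinants in \eqref{Phi}. Corollary~\ref{c:intr} shows that $\Phi$ is determined by the order on monomials, independently of the particular polynomials $P_\tau$.

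\section{Proof of the main theorem}\label{sec:proof}

\noindent{\bf 1. Tableaux and skew diagrams.}

\begin{lemma}\label{l:comb}
{\rm(a)} The map $\tau\mapsto\tau^+$ is a bijection from the tableaux in $T_N$ for which $\mu$ is admissible onto the tableaux in $T_{N+n}$ for which $\mu+\gamma_N$ is admissible. Moreover, \eqref{mustable} holds.

{\rm(b)} For $\sigma\in T_{N+n}$ we have $\mu(\sigma)\supset\gamma_N$. The tableau $\sigma$ has the form $\tau^+$ if and only if $\mu(\sigma)_{N+a}=\eta_a$ for $a=1,\dots,n$. Otherwise $r(\sigma)\ge k+1$.
\end{lemma}

\begin{proof}
By the LR condition, the entries in row $a$ of $\tau$ are at most $N+a$. So the rows of $\tau^+$ weakly increase. The cell above the $p$th new cell of row $a+1$ is either old or among the first $p$ new cells of row $a$, so the columns strictly increase. The weight of $\tau^+$ is $\gamma_{N+n}$.

The columns of $\nu=\mu+\gamma_N$ and of $\nu+\gamma_{N+n}$ are, respectively,
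$$
N+j_1,\dots,N+j_\ell,\mu'_1,\mu'_2,\dots\quad\text{and}\quad M+j_1,\dots,M+j_\ell,\nu'_1,\nu'_2,\dots.
$$
Hence $(\nu+\gamma_{N+n})/\nu$ is $\nu/\mu$ with $\ell$ columns of height $n$ attached on the left. A column-strict filling must put $1,\dots,n$ in each of them. Attaching such columns to $S(\mu,\tau)$ gives a semistandard filling, because in row $N+b$ the new letters are $\le b$ and the old ones are $\ge b$. This filling is $S(\nu,\tau^+)$; in particular, $\tau^+\in T_{N+n}$. Conversely, deleting these columns from $S(\nu,\sigma)$ deletes the last $\ell$ entries of each row of $\sigma$, which leaves a tableau. This gives the bijection.

Let $\beta=\mu(\sigma)$. The columns of $S(\beta,\sigma)$ have height at most $n$, so
\begin{equation}\label{height}
\beta_i\ge\beta_{i+n}+(\gamma_{N+n})_{i+n}=\beta_{i+n}+(\gamma_N)_i.
\end{equation}
In particular, $\beta\supset\gamma_N$. If $\beta_{N+a}=\eta_a$ for all $a$, then $\beta=\mu+\gamma_N$ for a diagram $\mu$ with at most $N$ rows. The bijection then gives $\sigma=\tau^+$ with $\mu\supset\mu(\tau)$. Conversely, if $\sigma=\tau^+$, then $\gamma_N\subset\beta\subset\mu(\tau)+\gamma_N$. So the equalities hold, and $\beta=\mu(\tau)+\gamma_N$ by what was just proved. Finally, iterating \eqref{height} gives $r(\sigma)\ge(k+1)\sum_a(\beta_{N+a}-\eta_a)$.
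\end{proof}

It follows that all serpentine tableaux of index $d$ lie in $T_N$ when $N\ge nd$. It also follows that {\it every tableau in $\T\setminus T_N$ is smaller than every tableau in $T_N$}.

We can now prove (iv). The algebra $\A_N$ contains the projections that specify the subtableau of entries $\le N$. So, under an embedding as in (iv), the image of $V_{\la(\tau)}\otimes\tau$ involves only tableaux $\sigma$ that share this subtableau with $\tau$ and satisfy $r(\sigma)=r(\tau)$. Since $\eps_i(\sigma)=\eps_i(\tau)$ for $i<N$, the last condition reads
$$
N\bigl(\mu(\sigma)_N-\mu(\tau)_N-\ell\bigr)+\sum_{a=1}^n\bigl(\mu(\sigma)_{N+a}-\eta_a\bigr)=0.
$$
As $\eps_i\le\ell$, the sum over $a$ lies between $0$ and $\ell n^2$. It is divisible by $N$, so it vanishes if $N>\ell n^2$. If $\La=\ell\La_0$, then $\mu(\tau)_N=0$ and $\mu(\sigma)_N\ge\ell$, so the sum vanishes for every $N$. By Lemma~\ref{l:comb}(b), the image of the embedding is contained in $i_N(\X_N)$, and (iv) follows.

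\medskip\noindent{\bf 2. Leading terms.}
Let $X(x,U)$ be the matrix $X$ in which $Z=\operatorname{diag}(x_1,\dots,x_N)$ and the last $n$ rows of $Y$ vanish. The {\it leading term} of a polynomial in $X$ will mean the leading term of its value at $X(x,U)$. The next lemma is a version of the key lemma of \cite{HTW}.

\begin{lemma}\label{l:lead}
The leading term of $P_{\mu,\tau}$ is a positive multiple of $x^\mu u^\tau$.
\end{lemma}

\begin{proof}
Let $S=S(\mu,\tau)$. Expanding the minors gives
\begin{equation}\label{diag}
P_{\mu,\tau}(X(x,U))=x^\mu\sum_{w,y}\sgn(yw)\prod_{b\in\nu/\mu}u_{\operatorname{row}(ywb),\,S(b)},
\end{equation}
where $w$ preserves the threads and $y$ preserves the columns. We use a standard property of LR tableaux \cite[Sec.~2.3]{HTW}: along a thread, the cells move weakly to the left as the letter increases.

Suppose that $yw$ fixes all cells with letters $<a$. Then $w$ keeps each of these cells in its column. Let $\rho$ be the diagram formed by $\mu$ and these cells, and let $b$ be a cell with the letter $a$, in column $c$. The cells of its thread to the right of column $c$ have letters $<a$, so $w$ permutes them among themselves. Hence $ywb$ lies in a column $c_1\le c$. It also lies outside $\rho$, so
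$$
\operatorname{row}(ywb)\ge\rho'_{c_1}+1\ge\rho'_c+1=\operatorname{row}(b).
$$
If the inequality is strict for some such $b$, the monomial is smaller than $u^\tau$. Otherwise $yw$ permutes the cells with the letter $a$ in each row and moves none of them to the right, so it fixes them all. By induction on $a$, a term of \eqref{diag} is smaller than $x^\mu u^\tau$ unless $yw=1$. The terms with $yw=1$ have the sign $+$.
\end{proof}

\noindent{\bf 3. The generating function.}
An {\it $N$-chain} is a chain of subspaces $W_0\subset\dots\subset W_n$ of $V[z,z^{-1}]$ such that $z^{-1}W_n\subset W_0$ and $W_j$ contains $z^{-k-1}V[z^{-1}]$ with codimension $N+j$. Its {\it Pl\"ucker vector} is the tensor product of the semi-infinite wedges of $W_{j_1},\dots,W_{j_\ell}$, defined up to a scalar. Let $D'_N\subset\F$ be the span of these vectors. Clearly, $D'_N\subset D'_{N+n}$.

\begin{lemma}\label{l:gen}
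{\rm(a)} The homogeneous components of $\ka_N(X)$ lie in $L$, and $(\ka_N(X),\ka_N(\tX))=K(X,\tX)$.

{\rm(b)} The Pl\"ucker vector of every $N$-chain has the form $\ka_N(X)$ with $Z$ nilpotent. The space $D'_N$ is an $\sln[t]$-module containing $D_N$, and $\bigcup_ND'_N=L$.
\end{lemma}

\begin{proof}
(a) Let $W_j\subset V((z))$ be spanned by $z^{-k-1}V[z^{-1}]$ and the vectors $z^{-k}\xi_i$ with $i\le N+j$. By \eqref{xi}, $z^{-1}W_n\subset W_0$. Put
$$
W_j^0=z^{-1}V[z^{-1}]+\langle v_1,\dots,v_j\rangle,\qquad W_j^1=\langle v_{j+1},\dots,v_n\rangle+zV[[z]].
$$
For generic $X$, each $W_j$ is complementary to $W_j^1$. Indeed, this holds whenever the coefficient of $\Om_j$ in $\om_j(X)$ is nonzero, as it is for the matrix $X$ with $\xi_{qn+a}=z^qv_a$.

For such $X$, let $g_a\in W_a$ be congruent to $v_a$ modulo $W^1_a$. The matrix $g$ with columns $g_a$ lies in $GL_n(\C[[z]])$, and $g(0)$ is lower unitriangular. We have $gW_j^0\subset W_j$, and both spaces are complementary to $gW_j^1=W_j^1$, so they coincide. Thus $\om(X)$ is proportional to $\exp(\log g)\Om_\La$, and its components lie in $\widehat L$. These components are polynomial in $X$, so the same holds for all $X$.

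For $m>0$, the operator $z^{-m}$ acts on $W_j/z^{-k-1}V[z^{-1}]$ with trace $\tr Z^m$, by \eqref{xi}. Hence
$$
J_m\om(X)=\ell\,\tr Z^m\cdot\om(X),
$$
first for generic $X$ and then for all $X$. By \eqref{kappa}, $J_m\ka_N(X)=0$ for $m>0$, so the components of $\ka_N(X)$ lie in $L$. The Cauchy--Binet formula and the Heisenberg relations now give
$$
\Delta(\Xi)=(\om(X),\om(\tX))=(\ka_N(X),\ka_N(\tX))\exp\Bigl(\frac\ell n\sum_{m\ge1}\frac{\tr Z^m\tr\tZ^m}m\Bigr).
$$
The exponential equals $\det(1-Z\otimes\tZ)^{-\ell/n}$, as required.

(b) Given an $N$-chain, choose a basis $\xi_1,\dots,\xi_M$ of $z^kW_n\cap V[z]$ adapted to it. The nilpotent operator $\xi\mapsto z^{-1}(\xi-\xi(0))$ maps this space into $\langle\xi_1,\dots,\xi_N\rangle$. So \eqref{xi} holds for some $X$ with $Z$ nilpotent, and the Pl\"ucker vector is $\om(X)=\ka_N(X)$.

The group $SL_n(\C[z^{-1}])$ permutes the $N$-chains, so $D'_N$ is an $\sln[t]$-module. The image of the chain $(W^0_j)$ under $\operatorname{diag}(z^{N-k},z^{-k},\dots,z^{-k})$ is an $N$-chain, and its Pl\"ucker vector is the extremal vector that generates $D_N$. Finally, $L$ is irreducible and integrable, so it is spanned by the vectors $g\Om_\La$, where $g$ is a product of exponentials of real root vectors. Each chain $(gW_j^0)$ is an $N$-chain for large $N$.
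\end{proof}

\noindent{\bf 4. A Cauchy identity.}
Let $(\pi_\mu,V^N_\mu)$ and $(\pi_\nu,V^M_\nu)$ be the irreducible polynomial representations of $GL_N$ and $GL_M$, where $\nu=\mu+\gamma$. We give them the standard real structures and positive symmetric forms, for which $\pi(g^\top)=\pi(g)^\top$. Let $e_\mu$, $e_\nu$ be real unit highest vectors. Embed $GL_N$ in $GL_M$ by $g\mapsto g\oplus1$.

The $GL_N$-module generated by $e_\nu$ is the image of an isometry $\iota:V_\mu^N\to V_\nu^M$ such that
\begin{equation}\label{iota}
\iota e_\mu=e_\nu,\qquad \pi_\nu(g\oplus1)\,\iota=(\det g)^\ell\,\iota\,\pi_\mu(g).
\end{equation}
If $Q$ is an $M\times M$ matrix with upper left $N\times N$ block $Q_0$, then
\begin{equation}\label{gauss}
\iota^\top\pi_\nu(Q)\,\iota=\Delta(Q)\,\pi_\mu(Q_0).
\end{equation}
To see this, write a generic $Q$ as $b_1^\top(Q_0\oplus D)b_2$, where $D$ is diagonal and $b_1,b_2$ are upper unitriangular with identity upper left block. The matrices $b_1,b_2$ fix the image of $\iota$ pointwise. The middle factor acts on it by $(\det Q_0)^\ell D^\eta\pi_\mu(Q_0)=\Delta(Q)\pi_\mu(Q_0)$.

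Let $I_\mu=\operatorname{Hom}_{GL_N}(V^N_\mu,V^M_\nu)$, with the form $(\theta_1,\theta_2)=(\theta_1e_\mu,\theta_2e_\mu)$. For $\theta\in I_\mu$, put
$$
F_\theta(X)=\tr\bigl(\iota^\top\pi_\nu(X)\theta\bigr),\qquad P_\theta(X)=(\pi_\nu(X)\theta e_\mu,e_\nu).
$$
These are matrix coefficients of $\pi_\nu$, and each of them determines $\theta$. Let $E_\mu=\{F_\theta:\theta\in I_\mu\}$ and $E=\bigoplus_\mu E_\mu$. A sum over $\theta$ will mean a sum over the union of real orthonormal bases of all the $I_\mu$.

\begin{proposition}\label{prop:cauchy}
As formal power series,
\begin{equation}\label{cauchy}
\frac{\Delta(\Xi)}{\det(1-Z\otimes\tZ)}=\sum_\theta F_\theta(X)F_\theta(\tX).
\end{equation}
\end{proposition}

\begin{proof}
For an $N\times N$ matrix $G$, put $Q(G)=X(G\oplus1)\tX^\top$. Consider the operator on polynomials in $G$ given by
$$
(Af)(G)=\Delta(Q(G))\,f(Q(G)_0).
$$
We compute in two ways the sum of the traces of its diagonal blocks with respect to the degree in $G$.

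We use the following case of the Lagrange--Good formula \cite{Good}. If $p$ is a polynomial on $\C^m$ and $g\mapsto Bg+b$ is an affine map, then, as formal series in $B$,
$$
\sum_{\alpha\in{\mathbb Z}_{\ge0}^m}[g^\alpha]\;p(g)(Bg+b)^\alpha=\frac{p((1-B)^{-1}b)}{\det(1-B)},
$$
where $[g^\alpha]$ takes the coefficient of $g^\alpha$. The affine map $G\mapsto Q(G)_0$ has the linear part $Z\otimes\tZ$. By \eqref{xi}, $\Xi=Q(\Xi_0)$, so its fixed point is $\Xi_0$. Thus in the monomial basis we obtain the left-hand side of \eqref{cauchy}.

Now use the basis formed by the entries of all the matrices $\pi_\mu(G)$. By \eqref{gauss}, $A$ sends $\pi_\mu(G)$ to
$$
\iota^\top\pi_\nu(X)\,\pi_\nu(G\oplus1)\,\pi_\nu(\tX)^\top\iota.
$$
The part of $\pi_\nu(G\oplus1)$ that involves the entries of $\pi_\mu(G)$ is $\sum\theta\pi_\mu(G)\theta^\top$, summed over the basis of $I_\mu$. So the corresponding diagonal block of $A$ is
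$$
\pi_\mu(G)\mapsto\sum\bigl(\iota^\top\pi_\nu(X)\theta\bigr)\,\pi_\mu(G)\,\bigl(\iota^\top\pi_\nu(\tX)\theta\bigr)^\top,
$$
and its trace is $\sum F_\theta(X)F_\theta(\tX)$.
\end{proof}

Let $\Sy$ be the algebra generated by the $\tr Z^m$, and let $\Sy_+$ be its ideal of elements without constant term. By the classical Cauchy identity, the left-hand side of \eqref{cauchy} equals $\sum f(X)f(\tX)$, where $f$ runs over the products of a Schur function $s_\rho(Z)$ and a coordinate of $\om(X)$. For real polynomials $f$, finitely many in each degree, such a sum determines their linear span. Therefore {\it $E$ is the $\Sy$-module generated by the coordinates of $\om(X)$, or equivalently by those of $\ka_N(X)$.}

\medskip\noindent{\bf 5. The finite-dimensional result.}
The pairing $f(\partial_X)g|_{X=0}$ is positive definite on real polynomials, and its Hermitian extension is invariant under left and right unitary translations. By Schur's lemma, matrix coefficients of different $\pi_\nu$ are orthogonal, and the pairing of $(\pi_\nu(X)p_1,q_1)$ with $(\pi_\nu(X)p_2,q_2)$ is $C_\nu(p_1,p_2)(q_1,q_2)$ for some $C_\nu>0$. Hence $P_{\theta_1}(\partial_X)F_{\theta_2}|_{X=0}=C_\nu(\theta_1,\theta_2)$. Since the coordinates of $\ka_N$ lie in $E$, we get
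\begin{equation}\label{expand}
\ka_N(X)=\sum_\theta F_\theta(X)\psi_\theta,\qquad \psi_\theta=C_\nu^{-1}P_\theta(\partial_X)\ka_N|_{X=0}.
\end{equation}

Define $R:L\to E$ by $R(w)=(w,\ka_N(X))$. By \eqref{kernel} and \eqref{cauchy},
$$
K(X,\tX)=\det(1-Z\otimes\tZ)^{1+\ell/n}\sum_\theta F_\theta(X)F_\theta(\tX).
$$
As a series in $X$, the first factor is $1$ modulo $\Sy_+$. Applying $P_\theta(\partial_{\tX})$ at $\tX=0$, we obtain
\begin{equation}\label{congr}
R(\psi_\theta)\equiv F_\theta\pmod{\Sy_+E}.
\end{equation}

An element $g\in SL_n$ acts on polynomials by the substitution $U\mapsto Ug$, and on $I_\mu$ through $\pi_\nu(1\oplus g)$. Since $g\,\ka_N(Y|U)=\ka_N(Y|Ug^\top)$, the map $R$ and the maps $\theta\mapsto P_\theta,F_\theta,\psi_\theta$ are all equivariant.

\begin{proposition}\label{prop:fin}
For $\tau\in T_N$, the vector $\Psi_\tau\in L$ is a highest vector of weight $\la(\tau)$ and degree $r(\tau)$. The classes of the $R(\Psi_\tau)$ form a basis of the space of highest vectors of $E/\Sy_+E$.
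\end{proposition}

\begin{proof}
The $P_\theta$, $\theta\in I_\mu$, are exactly the polynomials that have weight $\nu$ under left multiplication by lower triangular matrices of $GL_M$ and weight $\mu$ under right multiplication by upper triangular matrices of $GL_N$. Every $[S]$ is such a polynomial. So $P_{\mu,\tau}=P_\theta$ for a unique $\theta$, and we put $F_{\mu,\tau}=F_\theta$ and $F_\tau=F_{\mu(\tau),\tau}$.

The linear map $\bigotimes_bv_{S(b)}\mapsto[S]$ is $SL_n$-equivariant. It sends the tensor
\begin{equation}\label{tensor}
\bigotimes_q\,(v_1\wedge\dots\wedge v_{\la'_q}),
\end{equation}
with the $q$th factor placed on the $q$th thread, to $P_{\mu,\tau}$. So $\theta$ is a highest vector of weight $\la=\la(\tau)$. Since $P_\tau$ has degree $|\mu(\tau)|$ in $Y$, the vector $\Psi_\tau$ has the stated weight and degree.

Compute the trace $F_\theta(X(x,U))$ in an orthonormal weight basis of $V_\mu^N$. A vector of weight $\beta$ contributes $x^\beta$ times a polynomial in $U$, and $x^\beta<x^\mu$ for $\beta\ne\mu$. The vector $e_\mu$ contributes $P_\theta(X(x,U))$. By Lemma~\ref{l:lead}, the leading term of $F_{\mu,\tau}$ is therefore a positive multiple of $x^\mu u^\tau$. In particular, the $F_{\mu,\tau}$ are linearly independent. The multiplicity of $V_\la$ in $I_\mu$ is the LR coefficient $c^\nu_{\mu\la}$, so they form a basis of the highest vectors of $E$.

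Now consider the highest vectors $s_\rho(Z)F_\tau\in E$, where $\tau\in T_N$ and $\rho$ has at most $N$ rows. Their leading monomials $x^{\rho+\mu(\tau)}u^\tau$ are distinct. The map $(\rho,\tau)\mapsto(\rho+\mu(\tau),\tau)$ is a degree-preserving bijection onto the admissible pairs. So these products also form a basis of the highest vectors of $E$. By complete reducibility, the $F_\tau$ give a basis of the highest vectors of $E/\Sy_+E$. It remains to apply \eqref{congr}.
\end{proof}

\noindent{\bf 6. Embeddings and the limit.}

\begin{lemma}\label{l:stable}
For $\tau\in T_N$, the vector $\Psi_{\tau^+}$ is a positive multiple of $\Psi_\tau$. If $\sigma\in T_{N+n}$ is not of the form $\tau^+$, then $\Psi_\sigma$ is orthogonal to $D'_N$.
\end{lemma}

\begin{proof}
Let $\mathsf s$ be the permutation matrix of order $M+n$ that exchanges the last two blocks of $n$ coordinates, and put $X^+=\mathsf s\,(X\oplus1_n)$. The series \eqref{xi} for $X^+$ are
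$$
z\xi_1,\dots,z\xi_N,\ v_1,\dots,v_n,\ z\xi_{N+1},\dots,z\xi_M,
$$
and the traces $\tr Z^m$ are unchanged. With $\chi=(-1)^{n|\eta|}$, it follows that
\begin{equation}\label{plus}
\om(X^+)=\chi\,\om(X),\qquad\ka_{N+n}(X^+)=\chi\,\ka_N(X).
\end{equation}
Hence the map $(\res F)(X)=\chi F(X^+)$ sends the space $E$ of stage $N+n$ onto that of stage $N$. Applied in both variables, it preserves the left-hand side of \eqref{cauchy}.

Let $\theta^+\in I_\beta$ at stage $N+n$, and write $\pi^+$, $\iota^+$ for the corresponding representation of $GL_{M+n}$ and isometry. Since $\theta^+$ commutes with $GL_M$,
$$
\res F_{\theta^+}=\tr(B\pi_\beta(X)),\qquad B=\chi\,(\iota^+)^\top\pi^+(\mathsf s)\,\theta^+.
$$
This is a matrix coefficient of $\pi_\beta$ that belongs to $E$. So it vanishes unless $\beta=\mu+\gamma_N$ for a diagram $\mu$ with at most $N$ rows.

In particular, $\res F_\sigma=0$ by Lemma~\ref{l:comb}. If $Z$ is nilpotent, the elements of $\Sy_+$ vanish at $X^+$. Then \eqref{congr} and \eqref{plus} give $(\Psi_\sigma,\ka_N(X))=0$. By Lemma~\ref{l:gen}(b), this proves the second claim.

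Now let $\beta=\nu=\mu+\gamma_N$. Then $\res F_{\theta^+}=F_\theta$, where $\theta\in I_\mu$ satisfies $\theta\iota^\top=B$. As $\res$ respects \eqref{cauchy}, the real linear map $\theta^+\mapsto\theta$ is a coisometry. The two spaces have equal dimensions by Lemma~\ref{l:comb}(a), so it is an isometry. Comparing the expansions \eqref{expand} by means of \eqref{plus}, we get $\psi_{\theta^+}=\psi_\theta$.

It remains to find $P_\theta$ when $P_{\theta^+}=P_{\tau^+}$. We have $\theta e_\mu=Be_\nu$. The transpose of \eqref{iota} at stage $N+n$ therefore gives
$$
P_\theta(X)=\chi\,(\det X)^{-\ell}P_{\theta^+}\bigl((X\oplus1_n)\,\mathsf s\bigr),\qquad
(X\oplus1_n)\,\mathsf s=\begin{pmatrix}Y&0&U\\0&1_n&0\end{pmatrix}.
$$
At this matrix, the minor of the $s$th attached column, filled with $1,\dots,n$, equals $(-1)^{nj_s}\det X$. The minors of the old columns are the corresponding minors of $X$. So $P_\theta$ is the image of the tensor obtained from the tensor \eqref{tensor} for $\tau^+$ by contracting each attached column with the determinant.

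The new cells are the leftmost occurrences of each letter, so each old thread is contained in a new one. The contracted tensor therefore lies in $\bigotimes_q\bigwedge^{\la'_q}V$, where $\la=\la(\tau)$, and has weight $\la$. This weight space is spanned by the tensor \eqref{tensor} for $\tau$. Thus $P_\theta=cP_\tau$ for some constant $c$.

The same contraction shows that the sum in \eqref{diag} for $\tau^+$ equals $c$ times the sum for $\tau$, times $\ell$ minors of $U$ of order $n$. These minors have leading coefficient $1$, so $c>0$ by Lemma~\ref{l:lead}.
\end{proof}

We now complete the proof of the theorem. By Proposition~\ref{prop:fin} and Lemma~\ref{l:stable}, the $\Psi_\tau$, $\tau\in\T$, are well defined up to positive factors and linearly independent. Let $L[d]$ be the component of degree $d$, and choose $N$ with $L[d]\subset D'_N$. If $w\in L[d]$ and $R(w)\in\Sy_+E$, then $(w,\ka_N(X))=0$ whenever $Z$ is nilpotent. Hence $(w,L[d])=0$ and $w=0$. So $L[d]$ embeds in $E/\Sy_+E$, and by Proposition~\ref{prop:fin} the $\Psi_\tau$ of degree $d$ span its highest vectors. This proves (i).

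By Lemma~\ref{l:gen}(a), $\Gamma_{pq}=(\Psi_{\tau^p},\Psi_{\tau^q})$, and these vectors are real. So \eqref{Phi} is their Gram--Schmidt orthonormalization. Highest vectors of different weights or degrees are orthogonal, and (ii) follows.

The tableaux outside $T_N$ form an initial segment of $\T$. Therefore the $\sln$-module generated by their vectors $\Psi_\sigma$ is the orthogonal complement of $\Phi(\X_N)$. Lemmas~\ref{l:gen} and~\ref{l:stable} now give
$$
D_N\subset D'_N\subset\Phi(\X_N).
$$
By \cite{Ven} (and \cite{FoL} for $\eta=0$), the Demazure module $D_N$ is isomorphic to $(S^\ell V)^{\otimes N}\otimes V_\eta$ as an $\sln$-module. So the dimensions agree, and (iii) follows. Part (iv) was proved in Step~1. \qed

\section{The isomorphism $\Phi$ in more detail}\label{sec:iso}

\subsection{An intrinsic description}

Let $\pr:\F\to L$ be the orthogonal projection.

\begin{corollary}\label{c:intr}
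Let $N\ge nd$. For each $\tau$ of index $d$, let $w_\tau\in\F$ be any real highest vector of weight $\la(\tau)$ and degree $d$ such that the leading term of $(w_\tau,\om(X))$ is a positive multiple of $x^{\mu(\tau)}u^\tau$. Then orthonormalizing the vectors $\pr w_\tau$ in increasing order gives the vectors $\Phi(e_{\la(\tau)}\otimes\tau)$.
\end{corollary}

\begin{proof}
Expand $(w_\tau,\om(X))\in E$ in the basis $s_\rho(Z)F_\sigma$. The leading monomials of this basis are distinct, so modulo $\Sy_+E$ we obtain $cF_\tau+\sum_{\sigma<\tau}c_\sigma F_\sigma$ with $c>0$. By \eqref{kappa}, the same polynomial is congruent to $(w_\tau,\ka_N(X))=R(\pr w_\tau)$. Theorem~\ref{main}(i), Proposition~\ref{prop:fin}, and \eqref{congr} now show that $\pr w_\tau$ is a positive multiple of $\Psi_\tau$ plus a combination of the $\Psi_\sigma$ with $\sigma<\tau$.
\end{proof}

If the Heisenberg factor is kept, the Cauchy identity gives orthonormal vectors directly.

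\begin{corollary}
Define vectors $\widehat\psi_\theta\in\widehat L$ by
$$
\exp\Bigl(\sqrt{1+n/\ell}\,\sum_{m\ge1}\frac{\tr Z^m}{mn}J_{-m}\Bigr)\ka_N(X)=\sum_\theta F_\theta(X)\widehat\psi_\theta.
$$
They are orthonormal. For $N\ge nd$, those of degree $d$ form a basis of $\widehat L[d]$.
\end{corollary}

\begin{proof}
The pairing of the values of this series at $X$ and $\tX$ is $K\cdot\det(1-Z\otimes\tZ)^{-1-\ell/n}$, which is the left-hand side of \eqref{cauchy}. This gives orthonormality. The basis $s_\rho(Z)F_\tau$ and Theorem~\ref{main}(i) show that the number of vectors of degree $d$ is $\dim\widehat L[d]$.
\end{proof}

\subsection{The basic representation and symmetric functions}

Let $\La=\La_0$, so that $T_N$ consists of the standard tableaux with $N$ cells. Now $\mu_i=\mu(\tau)_i$ is the number of non-descents of $\tau$ in $\{i,\dots,N-1\}$. Let $a(i)$ be the row that contains $i$, and put
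\begin{equation}\label{wedge}
w_\tau=\sum_g\sgn(g)\;z^{\mu_1-k}v_{a(g1)}\wedge\dots\wedge z^{\mu_N-k}v_{a(gN)}\wedge\Om^{(k)},
\end{equation}
where $g$ runs over the column group of $\tau$. Then
$$
(w_\tau,\om(X(x,U)))=\sum_g\sgn(g)\det\bigl[x_i^{\mu_p}u_{i,a(gp)}\bigr]_{i,p=1}^N.
$$
The monomials in $x$ that occur here are permutations of $x^\mu$, and the terms with $x^\mu$ add up to \eqref{diag}. Thus {\it for the basic representation of any $\asl$, the vectors \eqref{wedge} satisfy the conditions of Corollary~{\rm\ref{c:intr}}.}

Now let $n=2$, and let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$. As in \cite{TV}, identify the zero weight subspace of $L(\La_0)$ with the algebra of symmetric functions, so that $h_{-m}=h\otimes t^{-m}$ is multiplication by the power sum $p_m$. The inner product becomes
\begin{equation}\label{inner}
\langle p_\rho,p_\beta\rangle=\delta_{\rho\beta}\,2^{l(\rho)}z_\rho,
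\end{equation}
in the notation of \cite{Mac}. A tableau of shape $(k+j,k-j)$ has {\it spin} $j$. Let $\Phi(\tau)$ be the symmetric function obtained by normalizing $f^j\Phi(e_{\la(\tau)}\otimes\tau)$.

A {\it coloring} of $\tau$ is a word $a\in\{1,2\}^N$ with $k$ letters of each kind that gives different colors to the two entries of each column of height~$2$. Its sign is $(-1)^m$, where $m$ is the number of such columns whose upper entry has color~$2$. Define symmetric functions $c_m^{(1)}$, $c_m^{(2)}$, equal to zero for $m<0$, by
$$
\sum_mc^{(b)}_mz^m=\exp\Bigl((-1)^{b-1}\sum_{m\ge1}\frac{p_mz^m}{2m}\Bigr).
$$

\begin{corollary}\label{c:sym}
Let $N=2k\ge2d$. The symmetric functions $\Phi(\tau)$ of index $d$ and a given spin are obtained by orthonormalizing, in increasing order and with respect to \eqref{inner}, the functions
\begin{equation}\label{sym}
\varphi_\tau=\sum_{\text{\rm colorings }a}\sgn(a)\,\det\Bigl[\delta_{a_i,b}\;c^{(b)}_{\mu_i-k+q}\Bigr].
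\end{equation}
Here the rows are indexed by $i=1,\dots,N$, and the columns by the pairs $(q,b)=(1,1),(1,2),(2,1),\dots,(k,2)$.
\end{corollary}

\begin{proof}
The operator $f^j$ acts only on the entries in columns of height~$1$, so
$$
f^jw_\tau=j!\sum_a\sgn(a)\,z^{\mu_1-k}v_{a_1}\wedge\dots\wedge z^{\mu_N-k}v_{a_N}\wedge\Om^{(k)}.
$$
Since $[h_m,h_{-m}]=2m$, the symmetric function corresponding to $\pr w$, for $w$ of weight zero, is $(w,\exp(\sum_m p_mh_{-m}/2m)\Om_0)$. The exponential multiplies each factor $z^{-q}v_b$ of $\Om_0$ by $\sum_m c_m^{(b)}z^m$. The matrix of pairings of the factors is block triangular, and its block corresponding to $\Om^{(k)}$ is unitriangular. So $\pr f^jw_\tau$ corresponds to $j!\,\varphi_\tau$. On highest vectors of spin $j$, the operator $f^j$ is a multiple of an isometry, and Corollary~\ref{c:intr} applies.
\end{proof}

\subsection{Examples}

Let $n=2$ and $\La=\La_0$. For the tableau with the single row $1,2$, formula \eqref{sym} gives $p_1/2+p_1/2=p_1$. For $r(\tau)\le4$, Theorem~\ref{main}(iii) already determines $\Phi(\tau)$ up to a constant, and we recover the table in \cite{TV}.

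The next table lists all seven tableaux with $r(\tau)=5$, in increasing order within each spin. A tableau is specified by the least $N$ with $\tau\in T_N$ and by its second row. This is the first degree in which the grading, the $\mathfrak{sl}_2$-action, and the Demazure filtration do not separate the tableaux: they do not distinguish the two tableaux of spin~$1$ with $N=6$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
spin&$N$&second row&$\Phi(\tau)$, up to a constant\\
\hline
0&10&$3,5,7,9,10$&$p_1^3p_2+8p_2p_3+12p_1p_4$\\
0&8&$2,5,7,8$&$2p_1^3p_2-5p_2p_3+3p_1p_4$\\
\hline
1&10&$3,5,7,9$&$p_1^5+60p_1p_2^2+80p_1^2p_3+384p_5$\\
1&8&$2,5,7$&$2p_1^5+15p_1p_2^2+55p_1^2p_3-72p_5$\\
1&6&$2,4$&$p_1^5-15p_1p_2^2+5p_1^2p_3+9p_5$\\
1&6&$5,6$&$p_1^5+3p_1p_2^2-4p_1^2p_3$\\
\hline
2&6&$5$&$p_1^3p_2+2p_2p_3-3p_1p_4$\\
\hline
\end{tabular}
\end{center}

\end{document}
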